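\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

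\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\begin{document}

\title[Number of characters in a block]{The defect and the number of irreducible characters of a block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Number of irreducible characters, block, defect group, fusion system}
\subjclass[2020]{Primary 20C20, Secondary 20C25, 20D15, 20E45}

\begin{abstract}
We prove that there is a universal constant $c>0$ such that every $p$-block of defect $d\geq1$ has at least $c\min\{2^{d^c}\sqrt p,\ p^{1-o(1)}\}$ irreducible characters, and at least $cp$ if its defect group is not normal in its fusion system. For every $d$ and every factorization $p-1=ab$, we construct a block of defect $d$ with exactly $2^{d-1}(a+b)$ irreducible characters. The lower bounds use the classification of finite simple groups and the recent proof of the blockwise Alperin weight conjecture.
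\end{abstract}

\maketitle

\section{Introduction}

Lower bounds for the number $k(G)$ of conjugacy classes of a finite group $G$ go back to Landau. R. Brauer \cite{bra} raised the corresponding question for blocks in his Problem 21: is the order $p^d$ of a defect group of a $p$-block $B$ bounded in terms of the number $k(B)$ of its irreducible characters? Two parameters are involved here, the prime $p$ and the defect $d$.

For groups, the role of the prime is well understood. L. H\'ethelyi and B. K\"ulshammer \cite{hk1,hk2} showed that a solvable group satisfies $k(G)\geq2\sqrt{p-1}$ if $p$ divides $|G|$, and that the bound becomes linear in $p$ as soon as $p^2$ divides $|G|$. A. Mar\'oti \cite{mar} and Mar\'oti and I. Simion \cite{ms} extended these two statements to all finite groups. T. M. Keller and A. Moret\'o \cite{km} obtained a bound of order $p/\log p$ for groups with a non-normal Sylow $p$-subgroup, and asked for a block version. (All logarithms are to base $2$.)

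For blocks, H\'ethelyi and K\"ulshammer conjectured that $k(B)\geq2\sqrt{p-1}$ whenever $d\geq1$. This conjecture and Problem 21 were settled for principal blocks in \cite{hs} and \cite{mrs}, and very recently X. Fan \cite{fan} has proved both in general. This leads to the question of how the lower bound in terms of $p$ improves as the defect grows.

One might expect a linear bound from $d=2$ on, as for groups. This is false: if $p-1$ is a square, there is a block of defect $2$ with only $4\sqrt{p-1}$ irreducible characters. Our main result shows that the coefficient of $\sqrt p$ nevertheless grows exponentially in a power of $d$, until the bound is almost linear. We write $\eta(p)=(\log p)^{-1/10}$.

\begin{thmA}
There exists a constant $c>0$ such that if $B$ is a $p$-block of defect $d\geq1$ of a finite group, then
$$k(B)\geq c\,\min\left\{2^{d^c}\sqrt p,\ p^{1-\eta(p)}\right\}.$$
\end{thmA}

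Thus, for blocks with fewer than $cp^{1-\eta(p)}$ characters, the defect is at most \emph{polylogarithmic} in $k(B)/\sqrt p$. Along the way we obtain a block version of the theorem of Keller and Moret\'o, with a linear bound.

\begin{thmB}
There exists a constant $c>0$ such that if $B$ is a $p$-block of a finite group whose defect group is not normal in the fusion system of $B$, then $k(B)\geq cp$.
\end{thmB}

The group $\FF_p^2\rtimes\SL_2(p)$, which has one block and $2p+4$ classes for odd $p$, shows that this is the right order of magnitude. The version proposed in \cite[Question 7.2]{km}, for faithful blocks, fails, as we explain in the last section. The following examples limit possible improvements of Theorem A.

\begin{thmC}
Let $p$ be a prime, let $p-1=ab$ with $a,b$ positive integers, and let $d\geq1$. Then some solvable group has a $p$-block $B$ of defect $d$ with $$k(B)=2^{d-1}(a+b).$$
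\end{thmC}

By the Bombieri--Vinogradov theorem, there are infinitely many primes for which we can take $a+b=p^{1/2+o(1)}$. Hence the exponent of $p$ in the first term of Theorem A is best possible for every $d$. Also, the defect needed to force $k(B)\geq p^{1-o(1)}$ lies between $(\frac12-o(1))\log p$ and a fixed power of $\log p$.

Theorem A gives a form of Problem 21 that is uniform in the prime.

\begin{corD}
The defect of a $p$-block $B$ is bounded in terms of $k(B)/\sqrt p$.
\end{corD}

Indeed, if $k(B)/\sqrt p$ is bounded, then by Theorem A either $d$ or $p$ is bounded. In the second case $k(B)$ is bounded, and \cite[Theorem 1.3]{fan} applies.

Theorems A and B depend on the classification of finite simple groups and on the blockwise Alperin weight conjecture, proved in the recent preprint \cite{awc}. The latter is used only in Lemma \ref{local}, and is not needed for $p$-solvable groups. We first reduce to a normal defect group $D$ with an inertial quotient that is monomial on $D/\Phi(D)$. Then we bound the number of generators of $D$, building on an averaging argument of Fan. The main step is to show that $d$ is at most polynomial in the number of generators. For this we study the weights of a torus on the Lie algebra of $D$, and apply the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{ggmt}.

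\section{Preliminaries}

All groups are finite. The letters $c$ and $C$ denote positive absolute constants, which may change from one occurrence to the next. Theorems A and B are trivial for bounded $p$, so \emph{in Sections 3 to 6 we assume that $p$ is sufficiently large}. We refer to \cite{ako,lin} for blocks and fusion systems. Recall Brauer's formula $k(B)=\sum l(b_u)$, where $(u,b_u)$ runs over the classes of $B$-subsections. In particular, $k(B)$ is at least the number of conjugacy classes that meet a defect group.

Let $\FF$ be an algebraic closure of $\FF_p$ and let $\alpha$ be a $2$-cocycle of a group $H$ with values in $\FF^\times$. For $J\leq H$, let $l_\alpha(J)$ be the number of simple modules of the twisted group algebra $\FF_\alpha J$. If $H$ acts on a finite set $X$, we write $n(H,X)$ for the number of orbits and put
$$K_\alpha(H,X)=\sum_x l_\alpha(H_x),$$
where $x$ runs over orbit representatives. The next two lemmas are modular versions of arguments in \cite[Sections 2.2 and 2.3]{fan}.

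\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item If $Y\to X$ is a map of $H$-sets with fibers of size at most $s$, then $K_\alpha(H,Y)\leq sK_\alpha(H,X)$. In particular, $K_\alpha(J,X)\leq|H:J|K_\alpha(H,X)$ for $J\leq H$.
\item If $N\trianglelefteq H$ acts trivially on $X$, then
$$K_\alpha(H,X)=\sum_\theta K_{\beta_\theta}(H_\theta/N,X)$$
for suitable cocycles $\beta_\theta$, where $\theta$ runs over representatives of the $H$-orbits of simple $\FF_\alpha N$-modules.
\item If $J$ is a subgroup of the semilinear group $\Gamma(p^e)$, then $K_\alpha(J,\FF_{p^e})\geq2\sqrt{p^e-1}/e$ for every $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
A simple $\FF_\alpha J$-module $W$ embeds in the restriction of any simple quotient $M$ of its induced module, and $\dim M\leq|H:J|\dim W$. So each $M$ arises from at most $|H:J|$ modules $W$, and $l_\alpha(J)\leq|H:J|l_\alpha(H)$. Applying this to point stabilizers gives the first part of (i). For the second, take $Y=X\times H/J$. Part (ii) is Clifford theory, applied to each $H_x$. For (iii), let $J_0=J\cap\FF_{p^e}^\times$. This is a cyclic $p'$-group, so $K_\alpha(J_0,\FF_{p^e})=|J_0|+(p^e-1)/|J_0|$. Now use (i).
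\end{proof}

If $\Sigma$ acts on $\{1,\dots,r\}$, we write $s(\Sigma)$ for its number of orbits on subsets. Note that $s(\Sigma)\geq r+1$.

\begin{lem}\label{average}
Suppose that $H$ acts linearly on $V=V_1\oplus\cdots\oplus V_r$ and permutes the nonzero summands $V_i$. Assume that $K_\beta(J,V_i)\geq\kappa$ for all $i$, all subgroups $J$ of the group induced by $\bN_H(V_i)$ on $V_i$, and all $\beta$. Then
$$K_\alpha(H,V)\geq\frac{s(H)-1}{r}\,\kappa\geq\kappa.$$
\end{lem}

\begin{proof}
Let $Y=V\times\{1,\dots,r\}$, so that $K_\alpha(H,Y)\leq rK_\alpha(H,V)$. The map $(v,i)\mapsto(v-v_i,i)$ sends $Y$ onto the set of pairs $(u,i)$ with $u_i=0$. The support of $u$ can be any proper subset, so there are at least $s(H)-1$ orbits of such pairs. The points above the orbit of $(u,i)$ contribute $K_\alpha(H_{u,i},V_i)$ to $K_\alpha(H,Y)$. This is at least $\kappa$ by Lemma \ref{basic}(ii).
\end{proof}

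Let $\Sigma\leq\SSS_r$. In each orbit $\Omega$, fix a maximal chain $\{\omega\}=\Delta_0\subset\cdots\subset\Delta_t=\Omega$ of blocks of imprimitivity. The stabilizer of $\Delta_i$ induces a primitive group on the translates of $\Delta_{i-1}$ inside $\Delta_i$. We call these groups the \emph{primitive constituents} of $\Sigma$. There are at most $\log r$ of them for each orbit, and every composition factor of $\Sigma$ is a composition factor of one of them. If we choose at most one constituent $P_\Omega$ from each orbit, then $s(\Sigma)\geq\prod s(P_\Omega)$. A \emph{giant} is a permutation group that contains the alternating group of the same degree.

\begin{thm}\label{perm}
Let $\Sigma\leq\SSS_r$.
\begin{enumerate}[(i)]
\item {\rm(Dixon \cite{dix})} If $|\Sigma|$ is odd, then $|\Sigma|\leq3^{(r-1)/2}$.
\item {\rm(Babai--Pyber \cite{bp})} If $t\geq5$ and $\Sigma$ has no composition factor $\AAA_m$ with $m>t$, then $s(\Sigma)\geq2^{cr/t}$.
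\item {\rm(Mar\'oti \cite{mar02})} If $\Sigma$ is primitive and not a giant, then $|\Sigma|<50r^{\sqrt r}$. Hence $s(\Sigma)\geq2^{r/2}$ if $r$ is large.
\end{enumerate}
\end{thm}

We use the weight conjecture in the following form. The first assertion is the main result of \cite{awc}, and the second follows from it by \cite[Section 4]{klls}.

\begin{thm}\label{weights}
For every block $b$, the number $l(b)$ equals the number of conjugacy classes of $b$-weights. Consequently, $k(B)$ is determined by the fusion system $\cF$ of $B$ and the K\"ulshammer--Puig classes in $H^2(\Aut_\cF(Q),\FF^\times)$ of the $\cF$-centric subgroups $Q$.
\end{thm}

We also need some additive combinatorics.

\begin{thm}\label{additive}
Let $S\subseteq\ZZ^r$ be finite and let $L\geq2$. Suppose that $x+y\in S$ for at least $|S|^2/L$ pairs $(x,y)\in S\times S$.
\begin{enumerate}[(i)]
\item Some subspace of $\QQ^r$ of dimension at most $C\log L$ contains at least $|S|/L^C$ elements of $S$.
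\item If $|S|$ is large enough in terms of $L$, then $S$ contains five distinct elements in arithmetic progression.
\end{enumerate}
\end{thm}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem gives $S'\subseteq S$ with $|S'|\geq|S|/L^C$ and $|S'+S'|\leq L^C|S'|$. By \cite[Theorem 1.3]{ggmt}, a set $A\subseteq\ZZ^r$ with $|A+A|\leq K|A|$ has a subset of size at least $|A|/K^C$ whose affine span has dimension at most $C\log K$. This proves (i). Part (ii) follows by applying the theorems of Freiman and Szemer\'edi to $S'$. See \cite{tv} for the three classical theorems.
\end{proof}

The last lemma of this section is a simple relative of the discrete unique continuation theorems of \cite{blms,lz}, which also exploit the polynomial behavior of a solution next to a region where it is small.

\begin{lem}\label{triangle}
Let $N<p$ and $\Delta=\{(a,b,e)\in\NN^3\mid a+b+e=N\}$. Let $f:\Delta\to\FF_p$ satisfy
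$$f(a+1,b,e)+f(a,b+1,e)+f(a,b,e+1)=0\quad\text{whenever }a+b+e=N-1.$$
If $f$ is nonzero at a point whose coordinates are all at least $n$, then $f$ is nonzero at no fewer than $n^2/8$ points.
\end{lem}

\begin{proof}
By a triangle of side $L\geq1$ we mean a set
$$\{(a,b,e)\in\Delta\mid a\geq a_0,\ b\geq b_0,\ e\geq e_0\},\qquad a_0+b_0+e_0=N+1-L,$$
with $a_0,b_0,e_0\in\NN$. Consider a maximal triangle on which $f$ vanishes. It misses the given point, so by symmetry we may assume that $e_0>n$. For $0\leq t\leq e_0$, define $g_t(a)=(-1)^af(a,b,e_0-t)$ on the $L+t$ points of $\Delta$ with $a\geq a_0$, $b\geq b_0$ and last coordinate $e_0-t$. Then $g_0=0$ and $g_t(a+1)-g_t(a)=g_{t-1}(a)$. So $g_1$ is constant, and nonzero by maximality. As $N<p$, it follows that $g_t$ is a polynomial of degree $t-1$ for $t\geq1$, and is nonzero at more than $L$ points. If $L\geq n$, we are done. If $L<n$, the rows $t\leq L$ enlarge our triangle to one of side $2L$ containing at least $L^2$ points of the support of $f$.

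Hence we may assume that every point of $\Delta$ lies in a triangle, of side $s$ say, containing at least $s^2/4$ points of the support. Select pairwise disjoint triangles from this family greedily, in decreasing order of side. The triangles of side at most $s$ that meet a given triangle of side $s$ cover at most $9s^2$ points. Thus the support has at least $|\Delta|/36$ points, and $|\Delta|\geq(3n)^2/2$.
\end{proof}

\section{Linear groups: primitive case}

In this section we deal with primitive linear groups with few orbits, and with groups whose generalized Fitting subgroup is a $p$-group modulo the center.

\begin{lem}\label{primitive}
There exists $c>0$ such that if $X$ is an irreducible primitive linear group on an $\FF_p$-space $U$ and $n(X,U)<cp$, then one of the following holds.
\begin{enumerate}[(i)]
\item $X\leq\Gamma(|U|)$.
\item $\bE(X)\neq1$, all components of $X$ are of Lie type in characteristic $p$, and $X/\bE(X)$ is $p$-solvable.
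\end{enumerate}
\end{lem}

\begin{proof}
We recall the structure of $X$ (see the proof of \cite[Theorem 9.1]{gmp}, or \cite[Section 2.2]{fan}). Let $F$, of order $q=p^e$, be a largest field of endomorphisms of $U$ normalized by $X$. We may assume that $F^\times\leq X$. There are commuting subgroups $J_1,\dots,J_t$ of $X_0=\bC_X(F)$, permuted by $X$, each quasisimple or of symplectic type, whose product has centralizer $F^\times$ in $X_0$. Correspondingly, $X$ preserves a decomposition $U=U_1\otimes\cdots\otimes U_t\otimes U_0$ over $F$, where $U_i$ is an absolutely irreducible $J_i$-module of dimension $n_i\geq2$ for $i\geq1$. If $t=0$, then $|X|\leq e(q-1)$. As $q/e\geq p$, we get $|U|=q$, which is (i). So let $t\geq1$.

Consider pure tensors $u_1\otimes\cdots\otimes u_t\otimes u_0\neq0$. The multiset of $X$-orbits of the projective points $\langle u_1\rangle,\dots,\langle u_t\rangle$ is an invariant of such a tensor. Varying $u_i$ alone, we see that $\bN_X(J_i)$ has fewer than $cp$ orbits on the projective space of $U_i$. It induces there a group of order at most $ea_i$, where $a_i=|\Aut(J_i/\bZ(J_i))|$ if $J_i$ is quasisimple, and $a_i=\ell^{2u}|\operatorname{Sp}_{2u}(\ell)|$ if $J_i$ is of symplectic type and $n_i=\ell^u$.

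Suppose that $J_i$ is not of Lie type in characteristic $p$. By the degree bounds of Landazuri--Seitz \cite[Theorem 5.3.9]{kl}, James \cite{jam} and Wagner \cite{wag}, either $a_i\leq C^{n_i}$, or $J_i\cong\AAA_m$ with $m\geq15$ and $U_i$ is the fully deleted permutation module. In the first case there are at least $q^{n_i-1}/(eC^{n_i})\geq p/C^2$ orbits. In the second case, if $m\leq\sqrt p$, there are at least $q^{m-2}/(e\,m!)\geq p$ orbits. If $m>\sqrt p$, take the vectors in which each of $\pm1$ occurs $x$ times, each of $\pm2$ occurs $y$ times, each of $\pm3$ occurs $z$ times and the other coordinates are $0$, where $0<x<y<z\leq m/10$. These lie in different orbits, and there are more than $p$ of them. For small $c$, each case is a contradiction.

So all $J_i$ are of Lie type in characteristic $p$. For $0\neq u\in U$, the number of indices $i\geq1$ for which $u$ has a tensor factor in $U_i$ is an invariant, and it takes the values $0,1,\dots,t-2,t$. Hence $t<p$. Since $X_0/F^\times$ embeds in the automorphism group of $\prod J_i/\bZ(J_i)$, part (ii) follows.
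\end{proof}

\begin{lem}\label{defining}
Let $L$ be a component of $G$ of Lie type in characteristic $p$.
\begin{enumerate}[(i)]
\item If $Z$ is a central $p'$-subgroup of $G$ and $\lambda\in\Irr(Z)$, then $|\IBr(G|\lambda)|\geq(p-1)/2$.
\item If a block $B$ of $G$ lies over a block of $L$ of positive defect, then $l(B)\geq(p-1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the description of the simple modules and blocks of $L$ in \cite{hum}. Each character of $\bZ(L)$ is afforded by a simple module whose highest weight $\omega$ is zero or fundamental. Let $\gamma$ be the highest root. The weights $\omega+j\gamma$ with $0\leq j\leq(p-3)/2$ have all coefficients at most $p-2$. So the corresponding Brauer characters $\varphi_j$ lie in the unique block of positive defect with this central character. The sum of the $p$-adic digits of the coefficients of a highest weight is invariant under automorphisms, and it distinguishes the $\varphi_j$.

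Now take a Brauer character of $G$ in the set to be counted, and an irreducible constituent of its restriction to the central product $\bE(G)Z$ (with $Z=1$ in (ii)). Replace the factor at $L$ by the $\varphi_j$ with the same central character. We get $(p-1)/2$ Brauer characters, no two of them $G$-conjugate, and each lies under a member of the set.
\end{proof}

Suppose now that
\begin{equation}\label{constrained}
\bF^*(G)=P\times Z,\qquad P=\bO_p(G),\qquad Z=\bO_{p'}(G)\leq\bZ(G).
\end{equation}
Then each block $B$ has the form $\Irr(G|\lambda)$ with $\lambda\in\Irr(Z)$. It has maximal defect, and its fusion system is that of $G$. Put $H=G/PZ$, and let $\alpha$ be the cocycle of $H$ defined by $G/P$ and $\lambda$. Let $V=M/N$ be an elementary abelian section centralized by $P$, where $N\leq M\leq P$ are normal in $G$. Brauer's formula in $G/N$ gives
\begin{equation}\label{section}
k(B)\geq|\Irr(G/N|\lambda)|\geq K_\alpha(H,V).
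\end{equation}
A linear group over $\FF_p$ is \emph{monomial} if it permutes the summands of a decomposition into subspaces of dimension $1$.

\begin{thm}\label{normal}
There exists $c>0$ such that if \eqref{constrained} holds and $k(B)<cp$, then $H$ is a $p'$-group that acts monomially on every chief factor of $G$ in $P$.
\end{thm}

\begin{proof}
Let $V$ be such a chief factor. Write $V=V_1\oplus\cdots\oplus V_t$, where $H$ permutes the $V_i$ transitively and $\bN_H(V_i)$ induces a primitive group $X_i$ on $V_i$. By \eqref{section}, both $t$ and $n(X_i,V_i)$ are less than $cp$. If $X_i\leq\Gamma(p^e)$ with $|V_i|=p^e$ and $e\geq2$, then Lemmas \ref{basic}(iii) and \ref{average} give $k(B)\geq p/2$. So either $|V_i|=p$, or $X_i$ is as in Lemma \ref{primitive}(ii).

Write $R(X)$ for the smallest normal subgroup of $X$ with $p$-solvable quotient. Thus $R(X_i)=\bE(X_i)$. By \eqref{constrained}, $H$ acts faithfully on the direct sum of the chief factors $V$. Let $N$ be the subgroup that fixes all summands $V_i$ of all of them. Then $H/N$ is a $p'$-group, so $R(H)=R(N)$ maps onto each $\bE(X_i)$. Hence $R(H)$ is a perfect subdirect product of the groups $\bE(X_i)$, and so it is a central product of quasisimple groups of Lie type in characteristic $p$. Lemma \ref{defining}(i), applied to $G/P$, shows that $R(H)=1$. Therefore all $V_i$ have order $p$, and the result follows.
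\end{proof}

\section{Proof of Theorem B}

We reduce an arbitrary block with few characters to the situation just considered. We begin with quasisimple groups.

\begin{lem}\label{quasi}
Let $L$ be a quasisimple group that is not of Lie type in characteristic $p$, and let $R$ be a nonabelian defect group of a block of $L$. Then $R$ contains at least $p/5$ elements that are pairwise nonconjugate under $\Aut(L)$.
\end{lem}

\begin{proof}
Since $p$ is large and $L$ has nonabelian Sylow $p$-subgroups, $L/\bZ(L)$ is an alternating or classical group of degree at least $p$. We will distinguish our elements modulo $\bZ(L)$, so we may replace $L$ by its universal cover. A defect group is a Sylow $p$-subgroup of $\bC_L(x)$ for some $p$-regular element $x$.

If $L/\bZ(L)=\AAA_n$, the image of $R$ is therefore a Sylow $p$-subgroup of a centralizer $\prod\CCC_i\wr\SSS_{m_i}$ in $\SSS_n$, where $p\nmid i$. Some $m_i$ is at least $p^2$, so $R$ contains elements with $p$ different numbers of fixed points.

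In the classical case, let $V$ be the natural module and $I$ the full isometry group (so $I=\GL(V)$ in the linear case). The image $\bar L$ of $L$ in $I$ contains $I'$, and the kernel is a central $2$-group. Thus we can identify $R$ with $S\cap\bar L$, where $S$ is a Sylow $p$-subgroup of $\bC_I(x)$. Let $A$ be a maximal elementary abelian normal subgroup of $S$. Then $V$ is the orthogonal sum of $\bC_V(A)$ and the nonzero spaces $[\bC_V(K),A]$, where $|A:K|=p$. These summands are fixed by $x$ and permuted by $S$.

Suppose that $S$ fixes every summand. Then $S$ centralizes $A$, so $A$ contains all elements of order $p$ of $S$, by \cite[III.12.1]{hup}. Being a Sylow subgroup of $\bC_I(x)$, the group $S$ is the direct product of its restrictions to the summands. Each of these has at most one subgroup of order $p$, and so is cyclic. Then $S$ is abelian, a contradiction.

So $S$ has an orbit of summands $V_1,\dots,V_t$ with $t\geq p$. The restrictions of $A$ to the $V_i$, extended by the identity, generate a $p$-subgroup of $\bC_I(x)$ normalized by $S$. It lies in $S$. Thus there are $S$-conjugate elements $y_1,\dots,y_t\in S$ with $[V,y_i]=V_i$. For $0\leq j<p/4$, the element $y_1y_2^{-1}\cdots y_{2j-1}y_{2j}^{-1}$ lies in $S'\leq R$, and its largest eigenspace has dimension $\dim V-2j\dim V_1$. This dimension is unchanged by scalars and automorphisms.
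\end{proof}

\begin{lem}\label{local}
Let $B$ be a block of $G$ with maximal Brauer pair $(D,e)$ and fusion system $\cF$. Let $A\leq D$ be normal in $\cF$ and let $(A,e_A)\leq(D,e)$. Then the block $e_A$ of $N=\bN_G(A,e_A)$ has defect group $D$, fusion system $\cF$, and $k(B)$ irreducible characters.
\end{lem}

\begin{proof}
This block has defect group $D$ and fusion system $N_\cF(A)=\cF$ (see \cite[IV.3]{ako}). By Theorem \ref{weights}, it suffices to compare the K\"ulshammer--Puig classes at an $\cF$-centric subgroup $Q$. If $A\leq Q$, then $\bN_G(Q,e_Q)\leq N$, and the two classes coincide. In general, let $\Gamma$ be the stabilizer of $Q$ in $\Aut_\cF(QA)$. For either block, the classes at $Q$ and at $QA$ have the same pullback to $\Gamma$ (see \cite[Section 8.14]{lin}). The restriction map $\Gamma\to\Aut_\cF(Q)$ is onto because $A$ is normal in $\cF$, and its kernel is a $p$-group because $Q$ is centric. So it induces an injection on $H^2(-,\FF^\times)$, and we are done.
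\end{proof}

The following is a more precise form of Theorem B.

\begin{thm}\label{model}
There exists $c>0$ with the following property. Let $B$ be a block with defect group $D$ and $k(B)<cp$. Then there is a block with the same defect group, fusion system and number of irreducible characters in a group $G$ that satisfies \eqref{constrained} with $P=D$. Moreover, $G/DZ$ is a $p'$-group that acts monomially on every chief factor of $G$ in $D$.
\end{thm}

\begin{proof}
Among all blocks with the same defect group, fusion system and number of characters, choose $B$ and its group $G$ with $|G:\bO_{p'}(\bZ(G))|$ minimal. The Fong--Reynolds reduction and the K\"ulshammer--Puig reduction \cite{kp} preserve these data (see \cite{lin}). Hence every block of a normal subgroup $N$ that is covered by $B$ is $G$-invariant, and if it is nilpotent, then $N\leq\bO_p(G)\bZ(G)$. In particular, $\bO_{p'}(G)$ is central.

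Suppose that $\bE(G)\neq1$. The group $A=D\cap\bE(G)$ is a defect group of the covered block of $\bE(G)$, and it is a central product of defect groups of blocks of the components. Elements of a component that are $G$-conjugate and noncentral in it are conjugate under its normalizer. So Lemmas \ref{defining}(ii) and \ref{quasi} show that $A$ is abelian. As $A$ is strongly closed, it is normal in the fusion system \cite[Corollary I.4.7]{ako}. By Lemma \ref{local} and minimality, $A\trianglelefteq G$. Then $A\leq\bZ(\bE(G))$ and the covered block of $\bE(G)$ is nilpotent, a contradiction.

Thus \eqref{constrained} holds, and Theorem \ref{normal} completes the proof.
\end{proof}

\section{Linear groups: monomial case}

Throughout this section, $E\leq\GL_r(p)$ is a $p'$-group that permutes the one-dimensional summands of $W=W_1\oplus\cdots\oplus W_r$. We write $T$ for its subgroup of diagonal matrices and $\Sigma=E/T\leq\SSS_r$, and we let $\alpha$ be any cocycle of $E$. Lemmas \ref{basic}(iii) and \ref{average} give
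\begin{equation}\label{subsets}
K_\alpha(E,W)\geq s(\Sigma)\sqrt p/(2r).
\end{equation}
This is weak when $\Sigma$ is close to a symmetric group. For small $r$, the next lemma deals with that case.

\begin{lem}\label{swap}
Let $g$ be the largest order of an element of $\SSS_r$. If $|\Sigma|$ is even, then $K_\alpha(E,W)\geq p/(8r^2g^2)$.
\end{lem}

\begin{proof}
We may assume that some $\sigma\in E$ interchanges $W_1$ and $W_2$. Let $u\in W$ have support $\{3,\dots,r\}$, and let $J$ be the stabilizer of $u$, $W_1$ and $W_2$. By Lemma \ref{basic}(i),
$$r^2K_\alpha(E,W)\geq K_\alpha(J,W_1\oplus W_2).$$
The group $A=J\cap T$ consists of the elements of $T$ that act trivially on $W_3,\dots,W_r$. It is central in $J$ and normalized by $\sigma$. A $2$-generated abelian quotient of $J/A$ has order at most $g^2$. Since $J$ acts diagonally on $W_1\oplus W_2$, it has at least $p^2/(g^2|A|)$ orbits there.

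Let $\omega(x,y)=\alpha(x,y)/\alpha(y,x)$, a bimultiplicative pairing on $A\times J$. On $A\times A$ it is alternating and $\sigma$-invariant. The subgroups $A_+$ and $A_-$ of elements fixed and inverted by $\sigma$ are cyclic, and $A_+A_-$ contains all squares. Also $\omega(A_+,A_-)\subseteq\{\pm1\}$, by invariance. It follows that $A^8$ is orthogonal to $A$. So the pairing of $A^8$ with $J$ factors through a $2$-generated abelian quotient of $J/A$. Hence at least $|A|/(64g^2)$ elements of $A$ are orthogonal to $J$. They give linearly independent central elements of the semisimple algebra $\FF_\alpha J$, so $l_\alpha(J)\geq|A|/(64g^2)$. The geometric mean of our two bounds is $p/(8g^2)$.
\end{proof}

\begin{thm}\label{monomial}
There exists $c>0$ such that $K_\alpha(E,W)\geq c\,2^{r^c}\sqrt p$.
\end{thm}

\begin{proof}
Suppose first that $r\leq(\log p)^{3/2}$. If $|\Sigma|$ is odd, then $s(\Sigma)\geq(2/\sqrt3)^r$ by Theorem \ref{perm}(i), and \eqref{subsets} applies. If $|\Sigma|$ is even, Landau's bound $\log g\leq C\sqrt{r\log r}$ and Lemma \ref{swap} give $K_\alpha(E,W)\geq p^{2/3}\geq2^{\sqrt r}\sqrt p$.

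Now let $r>(\log p)^{3/2}$, so that $r$ is large. By \eqref{subsets} and Theorem \ref{perm}, we may assume that $\Sigma$ has a composition factor $\AAA_m$ with $m>r^{0.9}$, and that all primitive constituents of degree greater than $r^{0.1}$ are giants. The number $p-1$ has fewer than $r^{2/3}$ prime divisors. So there is a set $\pi$ of $\lfloor r^{0.05}\rfloor$ primes in $(r^{0.1},r^{0.8})$ that do not divide $p-1$.

For $\ell\in\pi$, every composition factor of $E$ of order divisible by $\ell$ is a nonabelian alternating group. Thus $H^1(-,\FF_\ell)$ and $H^2(-,\FF_\ell)$ vanish for all composition factors of $E$, and hence for $E$. So we may assume that $\alpha$ takes values in a finite $\pi'$-group. Then every $\pi$-element of $E$ has a unique lift of $\pi$-order to the associated central extension, and conjugation permutes these lifts.

Let $J=\bN_E(W_1)$ and $N=\bC_E(W_1)$. Every $\pi$-element of $J$ lies in $N$. Since $|E:J|\leq r<\binom m2$, the group $J$ has a section $\AAA_{m-1}$, by \cite[Theorem 5.2A]{dm}. The primes in $\pi$ have sum less than $m$. So every subset of $\pi$ is the set of prime divisors of the order of some element of $N$. The $J$-class sums of the lifts of these elements are $2^{|\pi|}$ linearly independent $J$-invariant central elements of $\FF_\alpha N$. Hence $J$ has at least $2^{|\pi|}$ orbits on the simple $\FF_\alpha N$-modules. The three parts of Lemma \ref{basic} now yield
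$$rK_\alpha(E,W)\geq K_\alpha(J,W_1)\geq2^{|\pi|}\cdot2\sqrt{p-1},$$
and the result follows.
\end{proof}

We will also need to know that a permutation group with few orbits on subsets has only small linear images. From now on, put $\mu=2^{(\log p)^{0.85}}$.

\begin{lem}\label{small}
Fix $a\geq1$ and let $p$ be large in terms of $a$. Let $\Gamma\leq\SSS_r$ with $r\leq(\log p)^a$ and $s(\Gamma)\leq p^2$. Then:
\begin{enumerate}[(i)]
\item Every abelian quotient of a normal subgroup of $\Gamma$ has exponent at most $\mu$.
\item Every homomorphic image of $\Gamma$ in $\GL_n(p)$ has order at most $(Cn\mu)^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $y=\sqrt{\log p}$. Consider the orbits $\Omega$ that have a non-giant primitive constituent of degree greater than $y$, and let $m_\Omega$ be the largest such degree. Theorem \ref{perm}(iii) gives $\sum m_\Omega\leq4\log p$. It also shows that at most $2\sqrt{m_\Omega}(\log r)^2$ primes divide the orders of the non-giant constituents on $\Omega$. Every prime greater than $y$ that is the order of a composition factor of $\Gamma$ arises in this way. So the number of primes that are orders of composition factors is at most
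$$y+8(\log r)^2\log p/\sqrt y\leq(\log p)^{0.8}.$$
An element of $\SSS_r$ of prime power order has order at most $r$. Hence the exponent in (i) is at most $r^{(\log p)^{0.8}}\leq\mu$.

The image in (ii) is a $p'$-group, so it embeds in $\GL_n(\mathbb C)$. By \cite{col}, it has an abelian normal subgroup of index at most $(Cn)^n$. This subgroup is generated by $n$ elements, and (i) bounds its exponent.
\end{proof}

\section{Proof of Theorem A}

It remains to bound the order of the defect group in terms of its number of generators. This is the critical step.

\begin{thm}\label{order}
There exists a constant $C_1$ with the following property. Fix $a\geq1$ and let $p$ be large in terms of $a$. Let $D$ be a group of order $p^d$ with $1\leq d\leq(\log p)^a$, and let $|D:\Phi(D)|=p^r$. Let $E$ be a $p'$-group of automorphisms of $D$ that is monomial on $W=D/\Phi(D)$. If $E$ has at most $p^{1-\eta(p)}$ orbits on the conjugacy classes of $D$, then $d\leq(2r)^{C_1}$.
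\end{thm}

\begin{proof}
We keep the notation $T$, $\Sigma$, $W_i$ and $\mu$ of Section 5, and put $\kappa=p^{1-\eta(p)}$. Note that $s(\Sigma)\leq n(E,W)\leq\kappa$. Since $p/\kappa=2^{(\log p)^{0.9}}$, for any fixed $C$ we have
\begin{equation}\label{slack}
(Cd^3\mu)^{j+1}<p/\kappa\qquad\text{for }0\leq j\leq(\log\log p)^2.
\end{equation}
As $d<p$, the Lazard correspondence \cite{khu} identifies $D$ with a Lie ring $\fu$, on which $x\in D$ acts by conjugation as $\exp(\ad x)$. For a section $\fv$ of $\fu$, we write $k(\fv)$ for the class number of the corresponding group.

\medskip\noindent
\emph{Step 1. The Lie ring $\fu$ is an $\NN^r$-graded Lie algebra over $\FF_p$.}

Let $\chi_i$ be the character of $T$ on $W_i$. We first show that $\prod\chi_i^{n_i}\neq1$ whenever $0\neq n\in\ZZ^r$ and $\sum|n_i|\leq2d$. Suppose that $n$ is a counterexample. Then so are its images under $\Sigma$. Let $n^{(1)},\dots,n^{(j)}$ be a maximal linearly independent set of these images, and let $E_1\trianglelefteq E$ be the kernel of the action on their span. By Minkowski's bound for finite subgroups of $\GL_j(\QQ)$, we have $|E:E_1|\leq(2j)!\leq(4d^2)^j$.

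Consider the monomials $v\mapsto\prod_iv_i^{n^{(h)}_i}$, for $1\leq h\leq j$, on the vectors $v\in W$ of full support. The exponent matrix has a nonzero $j\times j$ minor of absolute value at most $(2d)^j$. So the monomials jointly take at least $((p-1)/(2d))^j$ values. The group $E_1$ multiplies each monomial by a linear character of $E_1/T$, which has order at most $\mu$ by Lemma \ref{small}(i). Thus
$$n(E,W)\geq\left(\frac{p-1}{8d^3\mu}\right)^j>\kappa,$$
a contradiction.

Since $T$ is abelian of exponent dividing $p-1$, the $\ZZ_p$-module $\fu$ is the direct sum of its $T$-eigenspaces. Choose eigenvectors $x_i$ that lift generators of the $W_i$. They generate $\fu$, and by the above, nonzero Lie monomials in the $x_i$ of different multidegrees lie in different eigenspaces. So $\fu=\bigoplus_{n\in\NN^r}\fu_n$ is graded by multidegree, and $E$ permutes the eigenspaces $\langle x_i\rangle$. If $px_i\neq0$, the $p$ elements $(1+ph)x_i$ with $0\leq h<p$ lie in different orbits of the $p'$-group $E$ on $\fu/\fu'$, which is impossible. So $p\fu=0$, and Step 1 is proved.

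\medskip
The full diagonal group $\TT=(\FF_p^\times)^r$ now acts on $\fu$. Replacing $E$ by $\TT E$, we may assume that $E=\TT\rtimes\Sigma$, where $\Sigma$ permutes the $x_i$. Let $S=\{n\mid\fu_n\neq0\}$ be the set of \emph{weights}. A \emph{flat} is a nonzero subspace $\Lambda\leq\QQ^r$ spanned by weights, and $\fu_\Lambda=\bigoplus_{n\in\Lambda}\fu_n$ is the corresponding subalgebra. We call $\Lambda$ \emph{small} if $\dim\Lambda\leq(\log\log p)^2$.

\medskip\noindent
\emph{Step 2. If $\Lambda$ is a small flat of dimension $j$, then $\fu_\Lambda$ is generated by $j$ homogeneous elements with linearly independent weights, and}
\begin{equation}\label{flat}
k(\fu_\Lambda)<p(p-1)^j.
\end{equation}

Put $\fv=\fu_\Lambda$ and $\fm=\bigoplus_{n\notin\Lambda}\fu_n$, so that $[\fm,\fv]\subseteq\fm$. By induction on the degree, every element of $D$ is the product of an element of $\fm$ and an element of $\fv$. If $b\in\fm$, $x\in\fv$ and $[b,x]\neq0$, then the part of lowest degree of $\exp(\ad b)x-x$ is that of $[b,x]$, so $\exp(\ad b)x\notin\fv$. Hence elements of $\fv$ that are conjugate in $D$ are conjugate in $\fv$.

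Let $\Gamma$ be the pointwise stabilizer of $\Lambda$ in $\Sigma$. Then $|\Sigma:\Gamma|\leq d^j\leq p$, so Lemma \ref{small} applies to $\Gamma$. Let $i=\dim\fv/\fv'$. The $p'$-group induced by $\Gamma$ on $\fv$ is faithful on $\fv/\fv'$, so its order is at most $(Cd\mu)^i$. The group induced by $\TT$ has order at most $(p-1)^j$. As $\TT\Gamma$ has at most $\kappa d^j$ orbits on the classes of $D$, we get
$$p^i\leq k(\fv)\leq\kappa d^j(p-1)^j(Cd\mu)^i.$$
By \eqref{slack}, this gives first $i\leq j$ and then \eqref{flat}. The weights of a homogeneous generating set span $\Lambda$, so Step 2 follows.

\medskip
The case $j=1$ shows that $\dim\fu_n=1$ for all $n\in S$. In the next two steps, $\Lambda$ is either a small flat or $\QQ^r$. We put $j=\dim\Lambda$ and $\fv=\fu_\Lambda$. Let $y_1,\dots,y_j$ be the generators from Step 2, or the $x_i$ if $\Lambda=\QQ^r$. Their weights are independent, so $\fv=\bigoplus_{t\geq1}\fv_t$ is graded by the degree in the $y_i$. Put $z=y_1+\cdots+y_j$ and $\partial=\ad z$. In both cases
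\begin{equation}\label{crude}
k(\fv)\leq p^{3j},
\end{equation}
by \eqref{flat} or because $k(\fu)\leq\kappa p^rr!$.

\medskip\noindent
\emph{Step 3. We have $\partial\fv_t=\fv_{t+1}$ for all $t\geq1$. If $j\leq2$, then $\dim\fv\leq4$.}

Suppose that $Y=\fv_{t+1}/\partial\fv_t\neq0$, and work modulo the terms of degree greater than $t+1$. If $\exp(\ad b)z-z$ is central, then it equals $[b,z]$. So for $w,w'\in\fv_{t+1}$, the elements $z+w$ and $z+w'$ are conjugate only if $w-w'\in\partial\fv_t$. Thus $z+\fv'$ contains at least $p$ classes, and so does each of the $(p-1)^j$ cosets obtained by rescaling the $y_i$. For small $\Lambda$, this contradicts \eqref{flat}. If $\Lambda=\QQ^r$, then $\Sigma$ is the stabilizer of $z+\fv'$ in $E$, and we deduce that $n(\Sigma,Y)\leq\kappa$. But $n(\Sigma,Y)\geq(p/(Cd\mu))^{\dim Y}>\kappa$ by Lemma \ref{small}(ii). This proves the first assertion.

The second is clear for $j=1$. Let $j=2$. Then $\dim\fv_t\leq\dim\fv_2\leq1$ for $t\geq2$. The elements $[y_1,[y_1,y_2]]$ and $[y_2,[y_1,y_2]]$ have different weights, so one of them is zero, say the second. Then $y_2$ commutes with $\fv_2$ and, by the Jacobi identity, with $\fv_3$. If $\fv_4\neq0$, the quotient by the terms of degree greater than $4$ has dimension $5$ and an abelian ideal of codimension $1$. It has at least $p^3$ classes, contrary to \eqref{flat}.

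\medskip\noindent
\emph{Step 4. If $\delta=\dim\fv\geq7j$, then at least $\delta^2/(40j)^2$ ordered pairs of weights of $\fv$ add up to a weight of $\fv$.}

By Step 3, $\dim\fv_t\leq j$ for all $t$ and $\dim\ker\partial=j$. Let $n=\lfloor\delta/(7j)\rfloor$ and $\fn=\bigoplus_{t>n}\fv_t$, so that $\dim\fv/\fn\leq nj$. Since $k(\fv/\fn')\geq|\fn/\fn'|/|\fv/\fn|$, inequality \eqref{crude} gives $\dim\fn/\fn'\leq(n+3)j$. Hence
$$\dim\fn'\geq\delta-(2n+3)j>nj\geq\dim\ker\partial^n.$$
So there are $y,y'\in\fv_1$, integers $a_0,b_0\geq n$ and a linear form $\phi$ on $\fv$ such that $\phi(\partial^n[\partial^{a_0}y,\partial^{b_0}y'])\neq0$. Put $N=a_0+b_0+n$, so that $N\leq d<p$. As $\partial$ is a derivation, the function
$$(i_1,i_2,i_3)\mapsto(-1)^{i_3}\phi\bigl(\partial^{i_3}[\partial^{i_1}y,\partial^{i_2}y']\bigr),\qquad i_1+i_2+i_3=N,$$
satisfies the hypotheses of Lemma \ref{triangle}. Therefore $[\fv_t,\fv_{t'}]\neq0$ for at least $n^2/8$ pairs $(t,t')$. Each gives a different pair of weights whose sum is a weight. As $n\geq\delta/(14j)$, Step 4 follows.

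\medskip\noindent
\emph{Step 5. Conclusion.}

For $x\geq1$, let $F(x)$ be the largest number of weights in a subspace of dimension at most $x$. By Step 4 and Theorem \ref{additive}(i),
\begin{equation}\label{recursion}
F(j)\leq(2j)^CF(C\log2j)
\end{equation}
for $j=r$ and for all integers $1\leq j\leq(\log\log p)^2$. By Step 3, a plane contains at most four weights, so $S$ has no five distinct elements in arithmetic progression. Hence, by Step 4 and Theorem \ref{additive}(ii), $F(j_0)$ is bounded in terms of $j_0$, for every fixed $j_0$. Choose $j_0$ such that $C\log2j\leq\sqrt j$ for $j>j_0$. Iterating \eqref{recursion}, we obtain $F(j)\leq(2j)^{C'}$ for $j\leq(\log\log p)^2$, with $C'$ absolute. Finally, $C\log2r\leq(\log\log p)^2$, so one more application of \eqref{recursion} gives $d=F(r)\leq(2r)^{C_1}$. None of these constants depends on $a$.
\end{proof}

\begin{proof}[Proof of Theorem A]
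We may assume that $k(B)\leq p^{1-\eta(p)}$. Since $p$ is large, we may then take $G$ as in Theorem \ref{model}. Let $E=G/DZ$. By the Schur--Zassenhaus theorem, we can view $E$ as a group of automorphisms of $D$. It has at most $k(B)$ orbits on the classes of $D$. It is faithful on $W=D/\Phi(D)$, and monomial by Maschke's theorem. Let $r=\dim W$. By \eqref{section} and Theorem \ref{monomial},
\begin{equation}\label{rank}
k(B)\geq c\,2^{r^c}\sqrt p.
\end{equation}
Hence $r\leq(\log p)^C$. Using also Lemma \ref{basic}(ii), we see in the same way that every chief factor of $G$ in $D$ has dimension at most $(\log p)^C$.

Suppose that $d>(2r)^{C_1}$, where we may assume that $C_1\geq1$. Then there is $N\trianglelefteq G$ with $N\leq\Phi(D)$ and $|D:N|=p^{d'}$, where
$$(2r)^{C_1}<d'\leq(2r)^{C_1}+(\log p)^C.$$
This contradicts Theorem \ref{order} for $D/N$, with an absolute value of $a$. So $d\leq(2r)^{C_1}$, and the theorem follows from \eqref{rank} on decreasing $c$.
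\end{proof}

\section{Examples and questions}

Our examples rest on a familiar mechanism: a cocycle on an abelian inertial quotient can reduce the number of simple modules (see \cite{bg}). We arrange for this to happen in all vector stabilizers at once.

\begin{proof}[Proof of Theorem C]
Let $m=p-1$ and let $\zeta$ generate $\FF_p^\times$. Let
$$T=\{t\in(\ZZ/m\ZZ)^d\mid t_1+\cdots+t_d\equiv0\pmod b\}$$
act on $V=\FF_p^d$ by the diagonal matrices with entries $\zeta^{t_i}$. The bilinear map $(t,t')\mapsto\sum_{i<j}t_it'_j$ defines a central extension $\hat T$ of $T$ by $Z=\ZZ/m\ZZ$. The group $G=V\rtimes\hat T$ satisfies \eqref{constrained}. Let $B$ be the block over a faithful character of $Z$. It has defect $d$, and $k(B)=K_\alpha(T,V)$. For $J\leq T$, the number $l_\alpha(J)$ is the order of the radical of the restriction to $J$ of
$$\omega(t,t')=\sum_{i<j}(t_it'_j-t_jt'_i)\in\ZZ/m\ZZ.$$

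Fix a subset $I$ of $\{1,\dots,d\}$ of size $n$, and consider the vectors whose zero coordinates are exactly those in $I$. If $n=0$, they form $b$ regular orbits and contribute $b$. If $n\geq1$, they form a single orbit. The stabilizer $J$ is the subgroup of $A=(\ZZ/m\ZZ)^I$ defined by $\sum t_i\equiv0\pmod b$. Let $\rho=(1,-1,1,\dots)\in A$.

If $n$ is even, the matrix of $\omega$ on $A$ has determinant $1$, and $\omega(t,\rho)=-\sum t_i$. So $J=\langle a\rho\rangle^\perp$, and its radical is $\langle a\rho\rangle$, of order $b$. If $n$ is odd, the radical of $A$ is $\langle\rho\rangle$, and $A=A_0\oplus\langle\rho\rangle$, where $A_0$ is defined by $\sum t_i=0$. So $J=A_0\oplus\langle b\rho\rangle$, and its radical has order $a$. Half of the subsets $I$ have even size, so $k(B)=2^{d-1}(a+b)$.
\end{proof}

For $d=2$ and large $p$, the value $4\sqrt{p-1}$ cannot be lowered. To see this, take $G$ as in Theorem \ref{model}. If $D$ is cyclic, it meets more than $p$ classes. Otherwise, by Lemma \ref{swap}, we may assume that $E$ is diagonal on $W_1\oplus W_2$. Then each of the two or more orbits on $W_2$ contributes at least $2\sqrt{p-1}$ to $K_\alpha(E,W)$, by Lemma \ref{basic}.

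Keller and Moret\'o asked in \cite[Question 7.2]{km} whether $k(B)\geq p/\log p$ for a faithful block of positive defect when $p$ divides $|G:\bF(G)|$. The answer is negative, even up to a constant. Let $H=\CCC_p\rtimes\CCC_a$ be a Frobenius group, where $p-1=ab$, and let $U$ be a faithful $\FF_qH$-module for a prime $q\nmid|H|$. Let $N$ be the extraspecial group generated by the translations and the multiplications by linear characters on the space of complex functions on $U$. The group $G=N\rtimes H$ acts faithfully on this space, $N$ acts irreducibly with character $\theta$, and $\bF(G)=N$. Since $H$ has only one $p$-block, Fong's theorem shows that $\Irr(G|\theta)$ is a block of defect $1$. It contains a faithful character and has $k(H)=a+b$ characters.

Two gaps remain between Theorems A and C: the exponent $d^c$ in place of $d$, and the factor $p^{\eta(p)}$. A positive answer to the following question would close both.

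\begin{que}
Is there a constant $c>0$ such that $k(B)\geq c\min\{2^{cd}\sqrt p,\ p\}$ for every $p$-block $B$ of defect $d\geq1$?
\end{que}

\begin{thebibliography}{99}

\bibitem{ako} M. Aschbacher, R. Kessar, B. Oliver, \emph{Fusion Systems in Algebra and Topology}, Cambridge University Press, 2011.

\bibitem{bp} L. Babai, L. Pyber, Permutation groups without exponentially many orbits on the power set, J. Combin. Theory Ser. A 66 (1994), 160--168.

\bibitem{bg} D. J. Benson, E. L. Green, Non-principal blocks with one simple module, Q. J. Math. 55 (2004), 1--11.

\bibitem{bra} R. Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics, Vol. I}, Wiley, 1963, 133--175.

\bibitem{blms} L. Buhovsky, A. Logunov, E. Malinnikova, M. Sodin, A discrete harmonic function bounded on a large portion of $\ZZ^2$ is constant, Duke Math. J. 171 (2022), 1349--1378.

\bibitem{col} M. J. Collins, On Jordan's theorem for complex linear groups, J. Group Theory 10 (2007), 411--423.

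\bibitem{dix} J. D. Dixon, The maximum order of the group of a tournament, Canad. Math. Bull. 10 (1967), 503--505.

\bibitem{dm} J. D. Dixon, B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{fan} X. Fan, Navarro's Problem 2.5, the H\'ethelyi--K\"ulshammer conjecture, and Brauer's Problem 21, arXiv:2612.02126.

\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners, T. Tao, On a conjecture of Marton, Ann. of Math. 201 (2025), 515--549.

\bibitem{gmp} R. M. Guralnick, A. Mar\'oti, L. Pyber, Normalizers of primitive permutation groups, Adv. Math. 310 (2017), 1017--1063.

\bibitem{hk1} L. H\'ethelyi, B. K\"ulshammer, On the number of conjugacy classes of a finite solvable group, Bull. London Math. Soc. 32 (2000), 668--672.

\bibitem{hk2} L. H\'ethelyi, B. K\"ulshammer, On the number of conjugacy classes of a finite solvable group II, J. Algebra 270 (2003), 660--669.

\bibitem{hum} J. E. Humphreys, \emph{Modular Representations of Finite Groups of Lie Type}, Cambridge University Press, 2006.

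\bibitem{hs} N. N. Hung, A. A. Schaeffer Fry, On H\'ethelyi--K\"ulshammer's conjecture for principal blocks, Algebra Number Theory 17 (2023), 1127--1151.

\bibitem{hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{jam} G. D. James, On the minimal dimensions of irreducible representations of symmetric groups, Math. Proc. Cambridge Philos. Soc. 94 (1983), 417--424.

\bibitem{km} T. M. Keller, A. Moret\'o, Prime divisors and the number of conjugacy classes of finite groups, arXiv:2307.05579.

\bibitem{klls} R. Kessar, M. Linckelmann, J. Lynd, J. Semeraro, Weight conjectures for fusion systems, Adv. Math. 357 (2019), 106825.

\bibitem{khu} E. I. Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}, Cambridge University Press, 1998.

\bibitem{kl} P. Kleidman, M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{kp} B. K\"ulshammer, L. Puig, Extensions of nilpotent blocks, Invent. Math. 102 (1990), 17--71.

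\bibitem{lz} L. Li, L. Zhang, Anderson--Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle, Duke Math. J. 171 (2022), 327--415.

\bibitem{lin} M. Linckelmann, \emph{The Block Theory of Finite Group Algebras}, Vols. I and II, Cambridge University Press, 2018.

\bibitem{mar02} A. Mar\'oti, On the orders of primitive groups, J. Algebra 258 (2002), 631--640.

\bibitem{mar} A. Mar\'oti, A lower bound for the number of conjugacy classes of a finite group, Adv. Math. 290 (2016), 1062--1078.

\bibitem{ms} A. Mar\'oti, I. I. Simion, Bounding the number of classes of a finite group in terms of a prime, arXiv:2003.05356.

\bibitem{mrs} A. Moret\'o, N. Rizo, A. A. Schaeffer Fry, Brauer's Problem 21 for principal blocks, arXiv:2310.00134.

\bibitem{awc} OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, \url{https://github.com/openai/math}.

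\bibitem{tv} T. Tao, V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{wag} A. Wagner, An observation on the degrees of projective representations of the symmetric and alternating group over an arbitrary field, Arch. Math. 29 (1977), 583--589.

\end{thebibliography}

\end{document}
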